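\documentclass[12pt]{article}
\title{Casimir classes and Poisson deformations\\ of affine symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}

\def\C{\mathbf{C}}
\def\HH{\mathbf{H}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}
\def\PD{\mathrm{PD}}
\def\cas{\mathrm{cas}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}
\vspace{0.2cm}

Following Beauville [Be], we call a normal complex variety $X$ {\em symplectic} if its regular part carries a symplectic form whose pull-back to a resolution has no poles. The form makes $\cO_X$ a sheaf of Poisson algebras. The flat deformations of this sheaf of Poisson algebras over local Artinian $\C$-algebras, taken up to isomorphisms that are the identity on $X$, form a functor $\PD_X$. The purpose of this paper is to give a short, direct proof of the following theorem of Namikawa ([Na 2], Theorem (5.1)).
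\vspace{0.2cm}

{\bf Theorem (4.1)}. {\em For every affine symplectic variety $X$, the functor $\PD_X$ has a hull which is a power series ring in finitely many variables. In particular, $\PD_X$ is unobstructed.}
\vspace{0.2cm}

If $X$ has terminal singularities, its first order Poisson deformations are the de Rham classes of degree $2$ on $V:=X_{reg}$, and the theorem follows from the $T^1$-lifting principle of Ran and Kawamata ([Na 1], Corollary 15; cf.\ [K-V], [Ra], [Kaw]). The difficulty comes from the singularities in codimension $2$. For a linear quotient with a symplectic resolution, Ginzburg and Kaledin [G-K] overcame it by comparing the number of deformations of $X$ with that of the resolution. Namikawa's proof of the general case is also a dimension count. It constructs the local universal families from Slodowy slices and the simultaneous resolution, determines their monodromy by a period map, and counts invariants under the automorphisms of Dynkin diagrams. His method was later extended to partial resolutions in [Ma]. We know of no other proof of the general case.

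We shall not count dimensions. Instead we check the $T^1$-lifting property on $X$ itself. Let $\cX$ be a Poisson deformation of $X$ over $A=\C[t]/(t^{n+1})$ and let $T^1(\cX)$ be the space of its first order Poisson deformations. Call a cohomology class of $\cO_{\cX}$ a {\em Casimir class} if all Hamiltonian vector fields kill it. In \S 1 we obtain an exact sequence
$$ H^1(V,\cO_{\cX})^{\cas}\longrightarrow T^1(\cX)\longrightarrow \HH^2(V,\Omega^{\bullet}_{\cX/A}). $$
De Rham classes lift from $X$ to $\cX$ for topological reasons. The main point is that Casimir classes lift too.
\vspace{0.2cm}

{\bf Proposition (3.1)}. {\em The map $H^1(V,\cO_{\cX})^{\cas}\to H^1(V,\cO_X)^{\cas}$ is surjective, and its target has finite dimension.}
\vspace{0.2cm}

The reason is as follows. The annihilator of a Casimir class is a Poisson ideal, and $X$ has no Poisson subvariety of codimension $3$. It follows that a Casimir class can be prescribed freely at the generic points of the codimension $2$ singular strata. After an algebraic field extension, we see at such a point a deformation of a rational double point. An elementary computation (\S 2) shows that its equation can be chosen with constant coefficients, and then lifting a class amounts to lifting a polynomial. Finally, a trace undoes the field extension. This trace takes the place of the whole monodromy computation.

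Thus the proof needs no deformations of resolutions, no Lie theory, no period map, no prorepresentability theorem and no distinction between the types $A$, $D$, $E$. Apart from Schlessinger's theorem and standard commutative algebra, it uses only the facts listed in (1.1) and the equations of rational double points. None of these concerns deformations, and no result of [Na 2] is used. We do not treat the further results of [Na 2] on terminalizations and smoothings.

Several ingredients have earlier sources. The division of the tangent space into a de Rham part and a codimension $2$ part is taken from [Na 2], and Poisson cohomology with supports appears in [G-K]. Local Casimir classes are essentially the Hamiltonian invariant distributions along leaves studied by Etingof and Schedler ([E-S 1], \S 4.3), and Proposition (2.4) is a dual counterpart of their flatness result for the zeroth Poisson homology of surfaces [E-S 2]. The coordinate changes in \S 2 are of the kind used to classify powers of volume forms (cf.\ [La]). The passage to a surface uses Dirac's bracket, and is a weak form, in families, of the splitting theorems of [We] and [Ka].

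\section{Casimir classes and first order deformations}

(1.1) Let $X$ be an affine symplectic variety and let $V$ be its regular part. We use the following known facts.

\begin{itemize}
\item[(a)] $X$ has rational Gorenstein, hence canonical, singularities ([Be], Proposition 1.3).

\item[(b)] If $\p\subset\C[X]$ is a prime Poisson ideal with residue field $\kappa(\p)$, then the bracket induces a non-degenerate form on $\Omega^1_{\kappa(\p)/\C}$ ([Ka], Theorem 2.5). In particular $\p$ has even height.

\item[(c)] A variety with canonical singularities has, analytically, only quotient singularities outside a Zariski closed subset of codimension $\geq3$ ([Re], Corollary 1.14; see also [GKKP], \S 9). We fix such a subset of $X\setminus V$ and denote its complement in $X$ by $W$.

\item[(d)] Embed $X$ in $\mathbf{A}^N$ and let $\hat\Omega^{\bullet}$ be the completion of $\Omega^{\bullet}_{\mathbf{A}^N}$ along $X$. For $U\subset X$ open, $\HH^i(U,\hat\Omega^{\bullet})\cong H^i(U^{an},\C)$, compatibly with restrictions. If $U$ is smooth, then $\HH^i(U,\hat\Omega^{\bullet})\to\HH^i(U,\Omega_X^{\bullet})$ is an isomorphism ([Ha 2], Theorems IV.1.1 and II.1.4).
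\end{itemize}

(1.2) Throughout, $A=\C[t]/(t^{n+1})$ with $n\geq0$, and $\epsilon^2=0$. Let $\cX=\Spec B$ be a Poisson deformation of $X$ over $A$. This means that $B$ is a flat $A$-algebra with an $A$-bilinear Poisson bracket and a Poisson isomorphism $B/tB\cong\C[X]$. We regard $\cO:=\cO_{\cX}$ and the complex of K\"ahler forms $\Omega^{\bullet}:=\Omega^{\bullet}_{\cX/A}$ as sheaves on $X$. The ring $B$ is Cohen--Macaulay by (1.1)(a), so $\Gamma(V,\cO)=B$. On $V$ the bracket comes from a relative symplectic form $\omega$. We put $H_b:=\{b,\cdot\}$ for $b\in B$, with the sign convention $i_{H_b}\omega=-db$.

A derivation $D$ of $B$ acts on the modules $H^i(U,\cO)$, for $U\subset X$ open, and on the local cohomology modules $H^i_{\p}(B_{\p})$. The action is computed by applying $D$ to \v{C}ech cochains. Hence it satisfies the Leibniz rule and depends $B$-linearly on $D$. For any of these modules $M$ we put
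$$ M^{\cas}:=\{m\in M;\ H_b(m)=0\ \text{for all}\ b\in B\}. $$

The sequence $0\to\Omega^{\geq1}\to\Omega^{\bullet}\to\cO\to0$ gives an exact sequence
\begin{equation}\label{les}
\cdots\to\HH^i(U,\Omega^{\geq1})\to\HH^i(U,\Omega^{\bullet})\to H^i(U,\cO)\stackrel{\delta}{\to}\HH^{i+1}(U,\Omega^{\geq1})\to\cdots.
\end{equation}
For $b\in B$ let $\iota_b:\HH^{i+1}(U,\Omega^{\geq1})\to H^i(U,\Omega^1)\to H^i(U,\cO)$ be the projection followed by contraction with $H_b$. Since $\delta$ is induced by $d$, we have
\begin{equation}\label{iota}
\iota_b\circ\delta=\pm H_b.
\end{equation}

Let $T^1(\cX)$ be the set of Poisson deformations of $\cX$ over $A[\epsilon]$, up to isomorphisms that are the identity on $\cX$. Thus $T^1(X)=\PD_X(\C[\epsilon])$. All identifications in this section commute with reduction modulo $t$.
\vspace{0.2cm}

{\bf Lemma (1.3)}. {\em Restriction to $V$ gives
$$ T^1(\cX)=\{\xi\in\HH^2(V,\Omega^{\geq1});\ \iota_b\xi=0\ \text{for all}\ b\in B\}. $$
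Consequently there is an exact sequence}
\begin{equation}\label{main}
\HH^1(V,\Omega^{\bullet})\to H^1(V,\cO)^{\cas}\stackrel{\delta}{\to}T^1(\cX)\to\HH^2(V,\Omega^{\bullet}).
\end{equation}

{\em Proof}. We first recall the smooth case (cf.\ [Na 1], Propositions 8 and 9). Cover $V$ by affine open sets $V_j$. A Poisson deformation $\cO'$ of $\cO\vert_V$ over $A[\epsilon]$ consists of the trivial deformations of the $\cO\vert_{V_j}$, with symplectic forms $\omega+\epsilon\beta_j$, glued by automorphisms $1+\epsilon\theta_{jk}$. The conditions are that the vector fields $\theta_{jk}$ form a cocycle, that $d\beta_j=0$, and that $\beta_j-\beta_k=d(i_{\theta_{jk}}\omega)$. They say that $(i_{\theta_{jk}}\omega,\beta_j)$ is a \v{C}ech $2$-cocycle of $\Omega^{\geq1}$, and the changes of trivializations are the coboundaries. So $\cO'$ is classified by an element $\xi\in\HH^2(V,\Omega^{\geq1})$.

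The obstruction to lifting $b\in B$ to $B':=\Gamma(V,\cO')$ is the class of $(\theta_{jk}(b))$ in $H^1(V,\cO)$, which is $\pm\iota_b\xi$. It vanishes if $\cO'$ comes from a deformation of $\cX$. Conversely, if it vanishes for every $b$, then $0\to B\stackrel{\epsilon}{\to}B'\to B\to0$ is exact. Then $B'$ is a flat Poisson $A[\epsilon]$-algebra, and $\Spec B'$ is a deformation of $\cX$ which restricts to $\cO'$. It is the only one, because the coordinate ring of any deformation is Cohen--Macaulay and so equals its ring of sections over $V$. The last assertion follows from (\ref{les}) and (\ref{iota}). Q.E.D.
\vspace{0.2cm}

{\bf Lemma (1.4)}. {\em (1) If $H^i_{\p}(B_{\p})^{\cas}\neq0$, then $\p$ is a Poisson ideal.}

{\em (2) $H^1(W,\cO)=0$ and $H^2(W,\cO)^{\cas}=0$.}

{\em (3) $H^1(V,\cO)^{\cas}=\bigoplus_{\eta}H^2_{\eta}(B_{\eta})^{\cas}$, where $\eta$ runs through the finitely many primes of height $2$ in $X\setminus V$.}
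\vspace{0.2cm}

{\em Proof}. (1) Let $m\neq0$ be a Casimir class, $a\in\p$ and $b\in B$. Choose $k$ with $a^km=0$. Applying $H_b$ repeatedly gives $H_b^k(a^k)\,m=0$, so $H_b^k(a^k)\in\p$. Since $H_b^k(a^k)\equiv k!\,\{b,a\}^k$ modulo $a$, we get $\{b,a\}\in\p$.

(2), (3) Let $Z\subset X$ be closed. As $B$ is Cohen--Macaulay, $H^*_Z(B)$ is the cohomology of the Cousin complex ([Ha 1], IV, \S 2), whose terms are
$$ C^i_Z=\bigoplus_{\p\in Z,\ \mathrm{ht}\,\p=i}H^i_{\p}(B_{\p}). $$
Its differentials are connecting maps of cohomology with supports. They are natural for maps of abelian sheaves, so they commute with derivations. By (1) and (1.1)(b),
$$ (C^3_Z)^{\cas}=0. $$
Recall that $H^i(X\setminus Z,\cO)=H^{i+1}_Z(B)$ for $i\geq1$. For $Z=X\setminus W$ the complex starts in degree $3$. Hence $H^1(W,\cO)=0$ and $H^2(W,\cO)\subset C^3_Z$, which proves (2). For $Z=X\setminus V$ it starts in degree $2$, so $H^1(V,\cO)=\mathrm{Ker}(C^2_Z\to C^3_Z)$. This kernel contains every Casimir element of $C^2_Z$, which proves (3). Q.E.D.

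\section{Rational double points}

(2.1) Write $x=(x_1,x_2,x_3)$ and let $f$ be one of the polynomials
$$ x_1x_2+x_3^{l+1}\ \ (l\geq1),\qquad x_1^2+x_2^2x_3+x_3^{l-1}\ \ (l\geq4), $$
$$ x_1^2+x_2^3+x_3^4,\qquad x_1^2+x_2^3+x_2x_3^3,\qquad x_1^2+x_2^3+x_3^5. $$
Let $K\supset\C$ be an algebraically closed field. The completed local ring of a rational Gorenstein surface singularity over $K$ is $K[[x]]/(f)$ for one such $f$ (cf.\ [Li], \S 24). The surface $S=\{f=0\}\subset\C^3$ is the symplectic variety $\C^2/G$ for a finite group $G\subset SL(2,\C)$, and its invertible functions are constant. If $w_i$ is the degree of $x_i$ on $\C^2$, then $f$ is weighted homogeneous of weight
$$ e=w_1+w_2+w_3-2. $$
We put $E:=\sum w_ix_i\,\partial/\partial x_i$.

In this section $P$ is either $A[x]$ or $(K\otimes_{\C}A)[[x]]$. We put $P_0:=P/tP$ and $J:=(f_{x_1},f_{x_2},f_{x_3})\subset P_0$. Note that $f\in J$. For $F\in P$, the {\em Jacobian bracket} on $P/(F)$ is the Poisson bracket
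$$ \{a,b\}=\frac{da\wedge db\wedge dF}{dx_1\wedge dx_2\wedge dx_3}. $$
In new coordinates $x'$, the same bracket is the Jacobian bracket of the equation $F\cdot\det(\partial x'/\partial x)$. We call this equation, written in terms of $x'$, the {\em transform} of $F$.
\vspace{0.2cm}

{\bf Lemma (2.2)}. {\em Let $R$ be an $A$-algebra (resp.\ a complete Noetherian local $K\otimes A$-algebra), flat over $A$, with $R/tR=P_0/(f)$. Let $\{\;,\;\}$ be a skew biderivation of $R$ over $A$ (resp.\ $K\otimes A$) which vanishes nowhere outside the origin. Then $R=P/(F)$ with its Jacobian bracket, where $F$ is congruent modulo $t$ to a unit multiple of $f$.}
\vspace{0.2cm}

{\em Proof}. Lift the $x_i$ to $R$. By flatness $R=P/(F)$ with $F\equiv f$ modulo $t$. Outside the origin, the given bracket and the Jacobian bracket both generate the invertible sheaf of relative bivectors. Since $R$ has depth $2$ at the origin, their ratio is a unit of $R$. Lift it to a unit $u$ of $P$ and replace $F$ by $uF$. Q.E.D.
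\vspace{0.2cm}

{\bf Lemma (2.3)}. {\em Let $F\equiv f$ modulo $t$, $g\in J$ and $k\geq1$. There is a coordinate change, equal to the identity modulo $t^k$, under which the transform of $F+t^kg$ is congruent to $F$ modulo $t^{k+1}$.}
\vspace{0.2cm}

{\em Proof}. Consider the map $\theta\mapsto\theta(f)-f\dv\theta$ from vector fields to $P_0$. If $h$ has weight $j$, it sends $hE$ to $-(j+2)hf$. So its image contains $(f)$, hence every $\theta(f)$, hence $J$. Write $g=\theta(f)-f\dv\theta$ and put $x_i'=x_i+t^k\theta(x_i)$. Modulo $t^{k+1}$ the transform is
$$ (F+t^kg)(1+t^k\dv\theta)\equiv F+t^k\theta(f)\equiv F(x'). $$
Q.E.D.
\vspace{0.2cm}

{\bf Proposition (2.4)}. {\em Let $F\in A[x]$ with $F\equiv f$ modulo $t$, and give $Q=A[x]/(F)$ the Jacobian bracket. Let $H^2_0$ denote local cohomology at the origin. Then $H^2_0(Q)^{\cas}\to H^2_0(Q/tQ)^{\cas}$ is surjective, and its target has finite dimension.}
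\vspace{0.2cm}

{\em Proof}. We apply \S 1 to the deformation $\mathcal{S}=\Spec Q$ of $S$. The manifold $S\setminus0=(\C^2\setminus0)/G$ has no complex cohomology in degrees $1$ and $2$. By (1.1)(d) and the $t$-adic filtration, $\HH^i(S\setminus0,\Omega^{\bullet}_{\mathcal{S}/A})=0$ for $i=1,2$. So (\ref{main}) identifies our map with $T^1(\mathcal{S})\to T^1(S)$. By Lemma (2.2), every element of $T^1(S)$ is given by an equation $f+\epsilon g$ with $g\in\C[x]$. The equation $F+\epsilon g$ lifts it. By Lemma (2.3), the linear surjection $\C[x]\to T^1(S)$ factors through the finite dimensional space $\C[x]/J$. Q.E.D.
\vspace{0.2cm}

We need the same result over a differential field. A derivation $D$ is called {\em Poisson} if $D\{a,b\}=\{Da,b\}+\{a,Db\}$. Note that derivations of a local ring are continuous for the topology of its maximal ideal $\m$.
\vspace{0.2cm}

{\bf Proposition (2.5)}. {\em Let $\partial_1,\dots,\partial_r$ be derivations of $K$ whose common kernel is $\C$. Let $R$ be a complete local $K\otimes A$-algebra with a bracket as in Lemma (2.2), and assume that each $\partial_i$ extends to an $A$-linear Poisson derivation $D_i$ of $R$. Let $N(R)\subset H^2_{\m}(R)$ consist of the classes killed by all $D_i$ and all $\{h,\cdot\}$, $h\in R$. Then $N(R)\to N(R/tR)$ is surjective, and its target has finite dimension over $\C$.}
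\vspace{0.2cm}

{\em Proof}. Write $R=P/(F)$ as in Lemma (2.2). We shall change coordinates until $F\in A[x]$.

(i) {\em We may assume that $F\equiv f$ modulo $t$.} We have $F\equiv uf$ with a unit $u\in K[[x]]$. Put $x_i'=\lambda^{w_i}x_i$ for a unit $\lambda\in K[[x]]$. Then
$$ f(x')=\lambda^ef,\qquad\det(\partial x'/\partial x)=\lambda^{e+2}\bigl(1+E(\lambda)/\lambda\bigr). $$
So the transform of $uf$ is $u\,(\mu+\frac12E(\mu))\,f(x')$, where $\mu=\lambda^2$. The operator $1+\frac12E$ multiplies each monomial by a positive number. Hence $\mu+\frac12E(\mu)=u^{-1}$ has a solution $\mu$. It is a unit, so it has a square root $\lambda$.

(ii) {\em Every $K\otimes A$-linear Poisson derivation $D$ of $R/t^kR$ has the form $\{h,\cdot\}$.} For $k=1$ the ring is $K[[p,q]]^G$, with a constant multiple of the standard bracket. The quotient map is \'etale outside the origin, so $D$ lifts to an invariant symplectic vector field there, and this extends over the origin by normality. The formal Poincar\'e lemma gives a Hamiltonian $h$, which we average over $G$. For $1<k\leq n+1$, subtract a derivation $\{h,\cdot\}$ so that $D$ vanishes modulo $t$. By flatness $D$ is then $t$ times a Poisson derivation of $R/t^{k-1}R$, and we conclude by induction.

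(iii) {\em We may assume that $F\in A[x]$.} Let $\partial_i$ act on $P$ through the coefficients. Suppose that, for some $k$ with $1\leq k\leq n$,
$$ F\equiv F_1+t^kg\pmod{t^{k+1}},\qquad F_1\in A[x],\quad g\in K[[x]]. $$
This holds for $k=1$ by (i). Then $\partial_i$ induces a Poisson derivation of $R/t^kR$. By (ii) there is $h\in R$ such that $D:=D_i-\{h,\cdot\}$ agrees with $\partial_i$ modulo $t^k$. Thus $D(x_j)=t^ka_j$ with $a_j\in R$. Applying $D$ to the relation $F(x)=0$ gives
$$ t^k\Bigl(\partial_ig+\sum_ja_jf_{x_j}\Bigr)\in t^{k+1}R. $$
By flatness, $\partial_ig\in J$. This holds for every $i$, and $\partial_i$ acts on
$$ K[[x]]/J=K\otimes_{\C}\bigl(\C[x]/(f_{x_1},f_{x_2},f_{x_3})\bigr) $$
through the first factor. Therefore $g\in\C[x]+J$. Lemma (2.3) removes the part in $J$, after which $F$ lies in $A[x]$ modulo $t^{k+1}$. The claim follows by induction on $k$.

(iv) Now put $Q=A[x]/(F)$. Then $R$ is the completion of $K\otimes Q$ at the origin, so $H^2_{\m}(R)=K\otimes H^2_0(Q)$. Each $\{h,\cdot\}$ is an $R$-linear combination of the $\{x_j,\cdot\}$, so the classes killed by all of them form the subspace $K\otimes H^2_0(Q)^{\cas}$. By (ii), $D_i$ acts on this subspace as $\partial_i\otimes1$. Hence $N(R)=H^2_0(Q)^{\cas}$. In the same way $N(R/tR)=H^2_0(Q/tQ)^{\cas}$, and Proposition (2.4) applies. Q.E.D.

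\section{Lifting of Casimir classes}

We return to the deformation $\cX=\Spec B$ of (1.2).
\vspace{0.2cm}

{\bf Proposition (3.1)}. {\em The map $H^1(V,\cO_{\cX})^{\cas}\to H^1(V,\cO_X)^{\cas}$ is surjective, and its target has finite dimension.}
\vspace{0.2cm}

{\em Proof}. Fix a prime $\eta\in X\setminus V$ of height $2$, and put $M=H^2_{\eta}(B_{\eta})$ and $M_0=H^2_{\eta}(\cO_{X,\eta})$. By Lemma (1.4)(3), it suffices to prove both assertions for $M^{\cas}\to M_0^{\cas}$. We may assume that $M_0^{\cas}\neq0$. Then $\eta$ is a Poisson ideal by Lemma (1.4)(1).

(i) {\em The transversal bracket.} Put $r=\dim X-2$. Choose $s_1,\dots,s_r\in B$ whose images form a transcendence basis of $\kappa(\eta)$ over $\C$. Then $B_{\eta}$ contains the field $L=\C(s_1,\dots,s_r)$. By (1.1)(b), the matrix $(\{s_i,s_j\})$ has an inverse $(c_{ij})$ over $B_{\eta}$. For $a,b\in B_{\eta}$ put
$$ D_i:=\sum_jc_{ij}H_{s_j},\qquad H'_a:=H_a-\sum_i\{a,s_i\}D_i,\qquad\{a,b\}':=H'_a(b). $$
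Then $D_i$ restricts to $\partial_i:=\partial/\partial s_i$ on $L$, and the Dirac bracket $\{\;,\;\}'$ is a skew biderivation over $L\otimes A$. The $D_i$ and the $H'_a$ span the same $B_{\eta}$-module as the $H_b$, $b\in B$. So $M^{\cas}$ is their common kernel in $M$, and likewise for $M_0$.

The punctured spectrum of $B_{\eta}$ lies in $V$. There the $H_{s_i}$ span a symplectic subbundle of rank $r$ of the tangent bundle. Its orthogonal complement $\bigcap_i\mathrm{Ker}(ds_i)$ is symplectic of rank $2$, and $H'_a$ is the component of $H_a$ in this complement. Hence $\{\;,\;\}'$ vanishes nowhere on the punctured spectrum. Moreover, modulo the ideal $(ds_1,\dots,ds_r)$ of $\Omega^{\bullet}$, the form $\omega$ is a basis of the $2$-forms and
$$ da\wedge db\equiv\{a,b\}'\,\omega. $$
The Lie derivative along $D_i$ kills each $ds_j$, and it sends $\omega$ to $d(i_{D_i}\omega)=-\sum_jdc_{ij}\wedge ds_j\equiv0$. Applying it to the congruence shows that $D_i$ is a Poisson derivation for $\{\;,\;\}'$ on the punctured spectrum. As $B_{\eta}$ has depth $2$, the same is true on $B_{\eta}$.

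(ii) {\em Extension of the field.} Let $K$ be an algebraic closure of $L$. The $\partial_i$ extend uniquely to $K$, and their common kernel is $\C$. On $B_{\eta}\otimes_LK$, extend $\{\;,\;\}'$ bilinearly over $K$, and extend $D_i$ by $D_i(a\otimes c)=D_i(a)\otimes c+a\otimes\partial_i(c)$.

Since $\kappa(\eta)$ is finite over $L$, the ring $\cO_{X,\eta}\otimes_LK$ is the semilocal ring of a surface over $K$ at finitely many closed points. These are rational Gorenstein singular points, by (1.1)(a) and because $K/L$ is separable. So the completions $R_{\nu}$ of $B_{\eta}\otimes_LK$ at its maximal ideals satisfy the hypotheses of Proposition (2.5). By flat base change,
$$ M\otimes_LK=\bigoplus_{\nu}H^2_{\m}(R_{\nu}). $$
The $da$, $a\in B_{\eta}$, generate the continuous differentials of $R_{\nu}$ over $K\otimes A$. Hence every $\{h,\cdot\}'$ with $h\in R_{\nu}$ is an $R_{\nu}$-linear combination of the $H'_a$. The common kernel of the $D_i$ and the $H'_a$ in $M\otimes_LK$ is therefore $N:=\bigoplus N(R_{\nu})$. Their common kernel in $M_0\otimes_LK$ is $N_0:=\bigoplus N(R_{\nu}/tR_{\nu})$. By Proposition (2.5), $N\to N_0$ is surjective and $\dim_{\C}N_0<\infty$. As $M_0^{\cas}\subset N_0$, this proves the finiteness.

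(iii) {\em The trace.} Let $\tau:K\to L$ be the map equal to $[L':L]^{-1}\mathrm{Tr}_{L'/L}$ on each finite extension $L'$ of $L$. It is $L$-linear, $\tau(1)=1$, and it commutes with the $\partial_i$ because the Galois group does. So $1\otimes\tau:M\otimes_LK\to M$ commutes with the $D_i$, with the $H'_a$ and with reduction modulo $t$. Given $m_0\in M_0^{\cas}$, lift $m_0\otimes1$ to $m\in N$. Then $(1\otimes\tau)(m)$ lies in $M^{\cas}$ and lifts $m_0$. Q.E.D.

\section{Main result}

{\bf Theorem (4.1)}. {\em For every affine symplectic variety $X$, the functor $\PD_X$ has a hull which is a power series ring in finitely many variables. In particular, $\PD_X$ is unobstructed.}
\vspace{0.2cm}

{\em Proof}. (i) {\em Existence of a hull.} A fibre product of Poisson algebras is a Poisson algebra, so Schlessinger's conditions $(H_1)$ and $(H_2)$ hold for $\PD_X$ just as for ordinary deformations ([Sch], \S 3). By (\ref{main}), Proposition (3.1) and (1.1)(d), the tangent space $T^1(X)$ has finite dimension. By [Sch], Theorem 2.11, there is a hull
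$$ R_X=\C[[z_1,\dots,z_d]]/I,\qquad I\subset(z_1,\dots,z_d)^2. $$
By definition it comes with a smooth map $\mathrm{Hom}(R_X,\cdot)\to\PD_X$ which is bijective on tangent spaces.

(ii) {\em Lifting of de Rham classes.} Let $\cX$ be as in (1.2), and let $c_0\in\HH^2(V,\Omega^{\bullet}_X)$. We claim that there is $\zeta\in T^1(\cX)$ whose reduction modulo $t$ has de Rham class $c_0$.

By (1.1)(c), $W^{an}$ is an oriented rational homology manifold, and $W\setminus V$ has real codimension $\geq4$ in it. By Poincar\'e duality, the cohomology of $W^{an}$ with supports in $W\setminus V$ vanishes in degrees $\leq3$. So $H^i(W^{an},\C)\cong H^i(V^{an},\C)$ for $i\leq2$. By (1.1)(d), $c_0$ is the image of a class $\hat c\in\HH^2(W,\hat\Omega^{\bullet})$.

Lift the coordinates of $X\subset\mathbf{A}^N$ to $B$. The resulting map $\cX\to\mathbf{A}^N$ factors through an infinitesimal neighbourhood of $X$, so it gives a map of complexes $\hat\Omega^{\bullet}\to\Omega^{\bullet}$ which lifts $\hat\Omega^{\bullet}\to\Omega^{\bullet}_X$. Let $c\in\HH^2(W,\Omega^{\bullet})$ be the image of $\hat c$. By (\ref{les}) and (\ref{iota}), the image of $c$ in $H^2(W,\cO)$ is a Casimir class, so it is zero by Lemma (1.4)(2). Thus $c$ comes from $\HH^2(W,\Omega^{\geq1})$. Let $\zeta$ be the restriction to $V$ of a preimage. Each $\iota_b\zeta$ is the restriction of a class in $H^1(W,\cO)=0$. By Lemma (1.3), $\zeta\in T^1(\cX)$, which proves the claim.

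(iii) {\em The map $T^1(\cX)\to T^1(X)$ is surjective.} Let $\xi_0\in T^1(X)$. By (ii), we may subtract a liftable element and assume that the de Rham class of $\xi_0$ is zero. By (\ref{main}), $\xi_0=\delta(m_0)$ for a Casimir class $m_0$. Proposition (3.1) lifts $m_0$ to a Casimir class $m$, and $\delta(m)\in T^1(\cX)$ lifts $\xi_0$.

(iv) {\em The ideal $I$ is zero.} This is the $T^1$-lifting argument of [Ra] and [Kaw], in the form that we need. Suppose that $I\neq0$. Take $g\in I$ of the smallest order $k\geq2$, let $g_k$ be its leading form, and choose $v\in\C^d$ with $g_k(v)\neq0$. Put
$$ A=\C[t]/(t^k),\qquad A'=A[\epsilon]/(t\epsilon)=A\times_{\C}\C[\epsilon]. $$
Since $(t+\epsilon)^k=0$ in $A'$, the rule $z\mapsto(t+\epsilon)v$ defines a homomorphism $\varphi:R_X\to A'$. By $(H_2)$ we have $\PD_X(A')=\PD_X(A)\times T^1(X)$, so (iii) says that $\PD_X(A[\epsilon])\to\PD_X(A')$ is surjective. By the smoothness in (i), $\varphi$ lifts to a homomorphism $R_X\to A[\epsilon]$. The lift has the form $z\mapsto tv+\epsilon v'$, with $v'\in A^d$ and $v'\equiv v$ modulo $t$. But
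$$ g(tv+\epsilon v')=k\,g_k(v)\,t^{k-1}\epsilon\neq0, $$
which contradicts $g\in I$.

Hence $R_X=\C[[z_1,\dots,z_d]]$. Every Poisson deformation over a local Artinian ring is induced by a homomorphism from $R_X$, so it lifts along every surjection of such rings. Q.E.D.
\vspace{0.2cm}

{\bf Remark (4.2)}. The proof also describes the tangent space. There is an exact sequence
$$ 0\to\bigoplus_{\eta}H^2_{\eta}(\cO_{X,\eta})^{\cas}\to\PD_X(\C[\epsilon])\to H^2(V^{an},\C)\to0. $$
Indeed, the last map of (\ref{main}) is surjective by (ii). The first map of (\ref{main}) is zero, because de Rham classes of degree $1$ also extend to $W$ and $H^1(W,\cO_X)=0$.

\begin{thebibliography}{GKKP}

\bibitem[Be]{Be} Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541--549.

\bibitem[E-S 1]{ES1} Etingof, P., Schedler, T.: Poisson traces and $D$-modules on Poisson varieties (with an appendix by I. Losev), Geom. Funct. Anal. {\bf 20} (2010), 958--987.

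\bibitem[E-S 2]{ES2} Etingof, P., Schedler, T.: Invariants of Hamiltonian flow on locally complete intersections, arXiv:1401.5042.

\bibitem[G-K]{GK} Ginzburg, V., Kaledin, D.: Poisson deformations of symplectic quotient singularities, Adv. Math. {\bf 186} (2004), 1--57.

\bibitem[GKKP]{GKKP} Greb, D., Kebekus, S., Kov\'acs, S., Peternell, T.: Differential forms on log canonical spaces, Publ. Math. IH\'ES {\bf 114} (2011), 87--169.

\bibitem[Ha 1]{Ha1} Hartshorne, R.: Residues and duality, Lecture Notes in Math. {\bf 20}, Springer, 1966.

\bibitem[Ha 2]{Ha2} Hartshorne, R.: On the de Rham cohomology of algebraic varieties, Publ. Math. IH\'ES {\bf 45} (1975), 5--99.

\bibitem[Ka]{Ka} Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135--156.

\bibitem[K-V]{KV} Kaledin, D., Verbitsky, M.: Period map for non-compact holomorphically symplectic manifolds, Geom. Funct. Anal. {\bf 12} (2002), 1265--1295.

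\bibitem[Kaw]{Kaw} Kawamata, Y.: Unobstructed deformations. A remark on a paper of Z. Ran, J. Algebraic Geom. {\bf 1} (1992), 183--190.

\bibitem[La]{La} Lando, S. K.: Normal forms of the degrees of a volume form, Funct. Anal. Appl. {\bf 19} (1985), 146--148.

\bibitem[Li]{Li} Lipman, J.: Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IH\'ES {\bf 36} (1969), 195--279.

\bibitem[Ma]{Ma} San Miguel Malaney, A.: Partial resolutions of affine symplectic singularities, arXiv:2311.13593.

\bibitem[Na 1]{Na1} Namikawa, Y.: Flops and Poisson deformations of symplectic varieties, Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 259--314.

\bibitem[Na 2]{Na2} Namikawa, Y.: Poisson deformations of affine symplectic varieties, Duke Math. J. {\bf 156} (2011), 51--85; arXiv:math/0609741.

\bibitem[Ra]{Ra} Ran, Z.: Deformations of manifolds with torsion or negative canonical bundle, J. Algebraic Geom. {\bf 1} (1992), 279--291.

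\bibitem[Re]{Re} Reid, M.: Canonical 3-folds, in: Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff and Noordhoff, 1980, 273--310.

\bibitem[Sch]{Sch} Schlessinger, M.: Functors of Artin rings, Trans. Amer. Math. Soc. {\bf 130} (1968), 208--222.

\bibitem[We]{We} Weinstein, A.: The local structure of Poisson manifolds, J. Differential Geom. {\bf 18} (1983), 523--557.

\end{thebibliography}

\end{document}
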